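# A short proof of the Stout–Chirka theorem on removable singularities of analytic sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a closed subset $\Sigma$ of a complex manifold is removable for purely $p$-dimensional analytic sets if $\mathcal H^{2p}(\Sigma)=0$ and $H^{2p-1}_c(\Sigma;\mathbb R)=0$. This contains the removability theorems of Stout and Chirka, and shows that Chirka's hypotheses on hulls can be dropped. The proof is the same for all $p$. It replaces the theorems of Stolzenberg and Harvey–Lawson by an inequality for a $2\times2$ Jacobian.

## 1. Introduction

Let $M$ be a second countable complex manifold of dimension $n$, and let $1\le p\le n$. A closed set $\Sigma\subset M$ is **$p$-removable** if, for every closed purely $p$-dimensional analytic subset $A$ of $M\setminus\Sigma$, the closure $\overline A$ in $M$ is analytic. We write $\mathcal H^m$ for Hausdorff measure and $\Sigma^+=\Sigma\sqcup\{\infty\}$ for the one-point compactification.

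### Known results

Shiffman [Sh] proved that $\Sigma$ is $p$-removable if $\mathcal H^{2p-1}(\Sigma)=0$. Larger sets require a further hypothesis, as a line in $\mathbb C$ shows. Let $D\subset\mathbb C^n$ be a domain, let $\Sigma\subset D$ be bounded and relatively closed, and put $\Sigma_b=\overline\Sigma\cap\partial D$. Assume that

$$\mathcal H^{2p}(\Sigma)=0,\qquad \check H^{2p-1}(\Sigma^+;\mathbb Z)=0. \tag{1}$$

Then $\Sigma$ is known to be $p$-removable in $D$ in each of the following cases.

* $p=1$ and $\Sigma_b$ has at most one point (Stout [St, Theorem 3.8.18]).
* $p=1$ and $\mathcal H^2(\overline\Sigma)=0$ (Chirka [C2, Theorem 1]). More generally, for $p=1$ it suffices that $\Sigma$ misses the rational hull of $\Sigma_b$ [C2, Proposition 1].
* $p$ is arbitrary and $\Sigma$ misses the polynomial hull of $\Sigma_b$ (Chirka [C2, Theorem 2]).

The proofs in [C2] are the only proofs of Chirka's theorems that I know. They cut $A$ along a hypersurface, fill in the resulting boundary by a global existence theorem, and identify the filling with $\overline A$. For $p=1$ this uses Stolzenberg's theorem on hulls of curves, approximation by rational polyhedra, normalization, and a separation lemma on Riemann surfaces. For $p>1$ it uses a generalized Harvey–Lawson theorem, boundary regularity and uniqueness theorems, and Shiffman's theorem.

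### What is new

We give one short argument, using none of these tools, for the following stronger statement.

> **Theorem.** Let $\Sigma$ be a closed subset of a complex manifold $M$. If $\mathcal H^{2p}(\Sigma)=0$ and $H^{2p-1}_c(\Sigma;\mathbb R)=0$, then $\Sigma$ is $p$-removable.

Here $H_c^*$ is Čech (equivalently, sheaf) cohomology with compact supports. Since $\Sigma^+$ is compact, for $q\ge1$ we have

$$H^q_c(\Sigma;\mathbb R)\cong\check H^q(\Sigma^+;\mathbb R)\cong\check H^q(\Sigma^+;\mathbb Z)\otimes\mathbb R .$$

So **(1) alone implies removability**, and taking $M=D$ gives all three results above. Chirka asked in [C2, §7] for a simpler substitute for his hull condition. The Theorem shows that no condition is needed in its place. Moreover, $\Sigma$ need not be bounded and $M$ need not be Stein.

### Idea and attribution

Locally, $A$ is a finite covering of a ball in $\mathbb C^p$ outside a closed set of measure zero. We must extend the symmetric functions of the sheets holomorphically across that set. The cohomological hypothesis gives the projection a degree, which is unchanged by small compactly supported perturbations. We perturb the projection by the *conjugate* of a polynomial times a test function. The uncontrolled derivatives of the sheets then enter the Jacobian with a minus sign and can be discarded. The first variation of the resulting inequality is the Cauchy–Riemann equation.

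This is Step 4 below, and to my knowledge it is new. The use of (1) through the argument principle comes from [St, §3.8] and [C2, §2]. Proper projections and symmetric functions are classical; see [Sh] and [C1, §§3–4]. Verifying the Cauchy–Riemann equations for power sums in the sense of distributions is familiar from the theory of holomorphic chains [HS]. For a different way of detecting holomorphy by degrees, see [G].

## 2. Background

We call a set *null* if its $\mathcal H^{2p}$-measure is zero. Smooth maps take null sets to null sets. In $\mathbb C^p$ the null sets are those of Lebesgue measure $\lambda$ zero, and we write $d\lambda$ also for the volume form. Let $\mathcal D^q(\Omega)$ be the space of smooth real $q$-forms with compact support in $\Omega$. From now on cohomology has real coefficients. We use four textbook facts.

**(a)** If $\Sigma$ is closed in a locally compact Hausdorff space $M$, there is an exact sequence
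$$\cdots\to H^{q-1}_c(\Sigma)\to H^q_c(M\setminus\Sigma)\to H^q_c(M)\to H^q_c(\Sigma)\to\cdots .$$
If $M$ is a smooth manifold, the two middle groups are the de Rham groups with compact supports, and the map between them is extension by zero [B, Chapters II–III].

**(b)** Let $A$ be a closed purely $p$-dimensional analytic subset of a complex manifold $\Omega$. Its regular part $\operatorname{reg}A$ is open and dense in $A$, and its singular part is null. Integration over $\operatorname{reg}A$, written $\int_A$, is defined on $\mathcal D^{2p}(\Omega)$. Stokes' formula $\int_A d\beta=0$ holds for $\beta\in\mathcal D^{2p-1}(\Omega)$ (Lelong; see [C1, §14]). In proving the Theorem we use this only for $\Omega=M\setminus\Sigma$.

**(c)** A compactly supported form of top degree on an open ball, with integral zero, has a compactly supported primitive in that ball [BT, §4].

**(d)** A locally integrable function on an open subset of $\mathbb C^p$ that satisfies the Cauchy–Riemann equations in the sense of distributions agrees almost everywhere with a holomorphic function (Weyl's lemma).

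## 3. Proof of the Theorem

Let $A$ be a closed purely $p$-dimensional analytic subset of $M\setminus\Sigma$. Note that $A\cup\Sigma$ is closed in $M$.

### Step 1. Stokes' formula

*Let $\alpha$ be a smooth real $(2p-1)$-form on an open set $U\subset M$. Suppose that $\operatorname{supp}\alpha\cap(A\cup\Sigma)$ is compact and that $d\alpha=0$ near $\Sigma\cap U$. Then*

$$\int_{A\cap U}d\alpha=0. \tag{2}$$

Multiply $\alpha$ by a function in $C_c^\infty(U)$ that equals $1$ near this compact set. This does not change $\alpha$ near $(A\cup\Sigma)\cap U$. So we may assume that $\alpha\in\mathcal D^{2p-1}(M)$ and $d\alpha\in\mathcal D^{2p}(M\setminus\Sigma)$.

Since $H_c^{2p-1}(\Sigma)=0$, the map $H^{2p}_c(M\setminus\Sigma)\to H^{2p}_c(M)$ is injective by (a). Hence $d\alpha=d\beta$ for some $\beta\in\mathcal D^{2p-1}(M\setminus\Sigma)$, and (b) gives (2).

### Step 2. A local projection

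Fix a point of $\overline A$ and holomorphic coordinates $x=(x_1,\dots,x_n)$ centred there. We shall show that $\overline A$ is analytic near $0$.

The measure $\mathcal H^{2p}$ is $\sigma$-finite on $A\cup\Sigma$, so at most countably many spheres about $0$ meet $A\cup\Sigma$ in positive measure. Choose a small open ball $B$ about $0$ for which the compact set $K=(A\cup\Sigma)\cap\partial B$ is null. Choose also a countable dense subset $Q$ of $B\cap\operatorname{reg}A$.

Almost every linear map $\pi:\mathbb C^n\to\mathbb C^p$, $\pi(x)=\sum x_iv_i$, has the following two properties.

* *$0\notin\pi(K)$.* Fix $i$ and the vectors $v_j$ with $j\ne i$. Then $\pi$ has a zero in $K\cap\{x_i\ne0\}$ only if $v_i$ lies in the image of this null set under $x\mapsto-\sum_{j\ne i}x_jv_j/x_i$. That image is null, and Fubini's theorem applies.
* *$\pi$ is injective on $T_xA$ for every $x\in Q$.* For each $x$, this excludes only the zero set of a nonzero polynomial in $(v_1,\dots,v_n)$.

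Fix such a $\pi$ and an open ball $V\subset\mathbb C^p$ about $0$ that misses $\pi(K)$. Put $U=B\cap\pi^{-1}(V)$. From now on $A$, $\overline A$ and $\Sigma$ denote their intersections with $U$, and $X=A\cup\Sigma$. By the choice of $V$, the map $\pi:X\to V$ is proper.

Let $Z$ be the union of $\Sigma$, the singular set of $A$, and the critical set of $\pi|_{\operatorname{reg}A}$. The critical set is null, since locally it is the zero set of a holomorphic function with no zeros on $Q$. So $Z$ is a closed null subset of $X$, and $E=\pi(Z)$ is a closed null subset of $V$.

Put $A'=X\setminus\pi^{-1}(E)\subset A$. On $X\setminus Z$ the map $\pi$ is locally biholomorphic. Hence $A\setminus A'$ is null, and in particular $A'$ is dense in $A$. The map $\pi:A'\to V\setminus E$ is proper and locally biholomorphic. So, locally over $V\setminus E$, the set $A'$ is the disjoint union of the images of finitely many holomorphic sections $a_j$ of $\pi$. We call these the *sheets*.

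### Step 3. Degree

Let $F:U\to V$ be a smooth map that is proper on $X$. Then $F(\Sigma)$ is closed in $V$ and null. *There is a number $\deg F$ such that*

$$\int_A F^*\omega=\deg F\cdot\int_V\omega\qquad\text{for all }\omega\in\mathcal D^{2p}(V\setminus F(\Sigma)). \tag{3}$$

Both integrals are linear in $\omega$, so it suffices to show that the left one vanishes when $\int_V\omega=0$. In that case (c) gives $\omega=d\eta$ with $\eta\in\mathcal D^{2p-1}(V)$, and (2) applies to $\alpha=F^*\eta$. This proves (3).

Taking $F=\pi$ and $\omega$ supported in a small ball in $V\setminus E$, we see that the number of sheets over every point of $V\setminus E$ equals $k:=\deg\pi$. Since $A'\neq\varnothing$, we have $k\ge1$.

### Step 4. Sums over the sheets extend holomorphically

Let $g$ be a holomorphic polynomial on $\mathbb C^n$. The function

$$s(z)=\sum_{j=1}^k g(a_j(z))$$

is well defined, bounded and holomorphic on $V\setminus E$. *We claim that it extends holomorphically to $V$.*

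Fix $\varphi\in C_c^\infty(V)$ and let $e_1=(1,0,\dots,0)\in\mathbb C^p$. For $t\in\mathbb C$ put

$$F_t(x)=\pi(x)+\overline{t\,g(x)\,\varphi(\pi(x))}\;e_1 .$$

Since $g$ is bounded on $U$ and $\varphi$ has compact support, $F_t$ maps $U$ into $V$ when $|t|$ is small. We consider only such $t$. The map $F_t$ agrees with $\pi$ near every point of $X$ outside the compact set $C=X\cap\pi^{-1}(\operatorname{supp}\varphi)$. In particular it is proper on $X$.

Moreover, $\deg F_t=k$. Indeed, the nonempty open set $V\setminus(E\cup\pi(C)\cup F_t(C))$ misses both $\pi(\Sigma)$ and $F_t(\Sigma)$, and for $\omega$ supported in it we have $F_t^*\omega=\pi^*\omega$ on $A$.

On a sheet,

$$F_t(a_j(z))=z+\overline{u(z)}\,e_1,\qquad u=t\,(g\circ a_j)\,\varphi .$$

This map changes only the first coordinate, and $g\circ a_j$ is holomorphic. Its real Jacobian $J_j$ therefore satisfies

$$J_j=|1+u_{\bar z_1}|^2-|u_{z_1}|^2\ \le\ \bigl|1+t\,g(a_j)\,\varphi_{\bar z_1}\bigr|^2. \tag{4}$$

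Let $\chi\in C_c^\infty(V\setminus F_t(\Sigma))$ with $0\le\chi\le1$. Apply (3) to $F_t$ and $\omega=\chi\,d\lambda$. As $A\setminus A'$ is null, the integral over $A$ can be computed on the sheets. By (4),

$$k\int_V\chi\,d\lambda=\int_{V\setminus E}\sum_{j=1}^k\chi(F_t(a_j))\,J_j\,d\lambda\ \le\ \int_{V\setminus E}\sum_{j=1}^k\bigl|1+t\,g(a_j)\,\varphi_{\bar z_1}\bigr|^2\,d\lambda .$$

Since $F_t(\Sigma)$ is closed and null, the supremum of the left side over all such $\chi$ is $k\lambda(V)$. Expanding the square on the right and cancelling $k\lambda(V)$, we obtain

$$0\ \le\ 2\operatorname{Re}\Bigl(t\int_V s\,\varphi_{\bar z_1}\,d\lambda\Bigr)+|t|^2\,k\,\sup_B|g|^2\int_V|\varphi_{\bar z_1}|^2\,d\lambda .$$

This holds for all small complex $t$, so

$$\int_V s\,\varphi_{\bar z_1}\,d\lambda=0 .$$

The same argument applies to $z_2,\dots,z_p$. By (d), $s$ agrees with a holomorphic function on $V$ almost everywhere, and by continuity it does so everywhere on $V\setminus E$. This proves the claim.

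### Step 5. Equations for $\overline A$

For $m=1,\dots,kn$ put $\ell_m(x)=x_1+mx_2+\dots+m^{n-1}x_n$ and

$$P_m(z,w)=\prod_{j=1}^k\bigl(w-\ell_m(a_j(z))\bigr),\qquad z\in V\setminus E,\quad w\in\mathbb C .$$

Apply Step 4 to $g=\ell_m,\ell_m^2,\dots,\ell_m^k$. By Newton's identities, the coefficients of $P_m$ extend holomorphically to $V$. The functions

$$f_m(x)=P_m(\pi(x),\ell_m(x))$$

are therefore holomorphic on $U$. They vanish on $A'$, and hence on $\overline A$.

Conversely, let $b\in U\setminus\overline A$. Choose $z^\nu\in V\setminus E$ with $z^\nu\to\pi(b)$. By properness we may pass to a subsequence along which $a_j(z^\nu)\to c_j\in\overline A$ for $j=1,\dots,k$. Then

$$f_m(b)=\prod_{j=1}^k\ell_m(b-c_j).$$

Each $b-c_j$ is nonzero, so the right side is a nonzero polynomial in $m$ of degree at most $k(n-1)$. It cannot vanish at all of $m=1,\dots,kn$.

Thus $\overline A=\{f_1=\dots=f_{kn}=0\}$ in $U$, and the Theorem is proved. $\blacksquare$

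## 4. Two further consequences

The Theorem also contains Shiffman's theorem. If $\mathcal H^{2p-1}(\Sigma)=0$, then $\Sigma$ has topological dimension at most $2p-2$ [HW, Chapter VII], and so $H^{2p-1}_c(\Sigma)=0$.

Chirka proved the next statement for arcs in domains of $\mathbb C^n$ [C2, Corollary 3]. He suggested that it should hold for $p>1$, where his hull condition was the obstacle.

**Corollary.** *Let $\Sigma\subset M$ be a closed set with $\mathcal H^{2p}(\Sigma)=0$ that is a connected topological $(2p-1)$-manifold without boundary. Let $A$ be a closed purely $p$-dimensional analytic subset of $M\setminus\Sigma$. If $\overline A$ is analytic (possibly empty) near one point of $\Sigma$, then $\overline A$ is analytic in $M$.*

*Proof.* Put $q=2p-1$. Choose an open $q$-cell $W\subset\Sigma$ near whose points $\overline A$ is analytic, and let $\Sigma'=\Sigma\setminus W$. By (a), the sequence

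$$H^q_c(W)\to H^q_c(\Sigma)\to H^q_c(\Sigma')\to H^{q+1}_c(W)=0$$

is exact. Since $\Sigma$ is connected, the first map is onto by Poincaré duality. Hence $H^q_c(\Sigma')=0$. Now apply the Theorem to $\Sigma'$ and the purely $p$-dimensional analytic set $\overline A\setminus\Sigma'$. $\blacksquare$
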